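# Sharp Temperature Thresholds for the Density of Gases with Rough Potentials

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study $N$ particles with pair interaction $w$ and Borel external potential $v$ in the combined mean-field and zero-temperature limit, without the usual hypothesis of approximation in energy. In an explicit range of inverse temperatures $\beta_N$, the empirical measure obeys a large deviation principle governed by the relaxed energy. For radially decreasing $w$ this range is exact. At the temperature of random matrix theory it admits precisely the singularities that are at most logarithmic. For Riesz gases it is $\beta_N=o(\ln N)$, and there $w$ may be any function in $L^p$, $p>1$, that is bounded below. Beyond the threshold the density can oscillate with $N$, but for Coulomb and Riesz gases in a bounded region every limit point is still a product measure.

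## I. INTRODUCTION

The eigenvalues of an invariant random matrix ensemble are distributed like charges with logarithmic repulsion. Wigner's rule for finding their density is to minimize the electrostatic energy of a continuous charge distribution. A general setting for this rule is the canonical measure
$$
\mu^{(N)}(d^Nx)=\frac1{Z_N}\exp\Bigl(-\frac{\beta_N}{N}\sum_{i<j}W(x_i,x_j)\Bigr)\,\mu_0^{\otimes N}(d^Nx), \tag{1.1}
$$
where $W(x,y)=w(x,y)+v(x)+v(y)$ and $\beta_N\to\infty$. The associated energy is
$$
\mathcal E(\rho)=\tfrac12\rho^{\otimes2}(W). \tag{1.2}
$$
Random matrices correspond to $w=-b\ln|x-y|$ with $b=1,2,4$, to $\mu_0\propto e^{-v}dx$, and to $\beta_N=N$.

Kiessling and Spohn [15] considered $\beta_N=N$ and any lower semicontinuous, integrable, confining $W$. Their theorem states that each limit point of (1.1) is a mixture of product measures built from minimizers of $\mathcal E$. Berman [4] pointed out that their inequality (3.12) needs a further hypothesis, without which the statement fails. Indeed, lowering $v$ on a null set can change $\mathcal E$, but it does not change (1.1).

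The large deviation principle of [2] has been extended to general interactions in [3,7,9,12]. These works assume that measures of finite energy can be approximated in energy by absolutely continuous ones. For logarithmic gases one may instead assume a Bernstein–Markov inequality [6]; see also the recent [20]. The approximation property is characterized for Coulomb and certain Riesz gases in [4]. All these results say when $\mathcal E$ is the correct functional. They leave open what happens otherwise, a question mentioned in [9, Section 1.2].

Two results from complex geometry point to an answer. Guedj, Lu and Zeriahi [13] took the zero-temperature limit of the continuum mean-field equation with a bounded Borel weight, and found an envelope defined by an almost-everywhere constraint. Finski [10] showed that such envelopes govern determinantal partition functions for Lebesgue measure restricted to a measurable set.

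Here we treat general pair interactions in any dimension. We show that the theorem of [15] holds for every Borel potential, with $\mathcal E$ replaced by its relaxation, in the following ranges. The last two lines refer to Lebesgue measure.

| Pair interaction | Range of $\beta_N$ |
|---|---|
| Borel, locally bounded | unrestricted |
| Borel, locally in $L^p$, $1<p<\infty$ | $o(\ln N)$ |
| $\lvert x-y\rvert^{-\alpha}$ + continuous, $0<\alpha<d$ | $o(\ln N)$ |
| $-b\ln\lvert x-y\rvert$ + continuous | $O(N)$ |

None of these ranges can be enlarged. For every radially decreasing interaction we give a condition on $\beta_N$ that is both necessary and sufficient.

We follow the variational strategy of [15,16]. The main step turns a correlated $N$-particle state into an absolutely continuous one-particle measure of no larger energy. For arbitrary $w$ we use the conditioning argument of [5,14,17]. For continuous $w$ we average over different values of $N$, as in the Banach–Saks theorem. Neither argument needs positive definiteness.

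## II. MAIN RESULTS

Let $\Lambda\subset\mathbb R^d$ be closed, and let $P(\Lambda)$ be the probability measures on $\Lambda$ with the weak topology. Fix $\mu_0\in P(\Lambda)$ and $\beta_N\to\infty$. The functions $w$ and $v$ are Borel with values in $(-\infty,\infty]$, and $w$ is symmetric. We assume throughout:

**(A1)** *Lower bounds:* $w$ and $v$ are bounded below on compact sets, and $W$ is bounded below.

**(A2)** *Integrability:* $w$ is locally $\mu_0^{\otimes2}$-integrable, and $\mu_0(v<\infty)>0$.

**(A3)** *Confinement:* if $\Lambda$ is unbounded, $\inf_yW(x,y)\to\infty$ as $|x|\to\infty$.

These follow from the hypotheses of [15] if all of $W$ is put into $w$. For compact $K\subset\Lambda$ define the tail
$$
T_K(s)=\int_{K\times K}(w-s)_+\,d\mu_0^{\otimes2}. \tag{2.1}
$$
We consider three alternative conditions on $K$. None of them involves $v$.

**(B1)** *Bounded interaction:* $w$ is bounded on $K\times K$.

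**(B2)** *Arbitrary interaction:* there are $s_N\ge1$ with $s_N\beta_N/N\to0$ and $\beta_N^{-1}\ln T_K(s_N)\to-\infty$.

**(B3)** *Continuous interaction:* $w:K\times K\to(-\infty,\infty]$ is continuous. There is an integer $A$ such that $\hat w=\max(w,1)$ satisfies
$$
\min_{0\le i\le A}\hat w(x,y_i)\le A\max_{i<j}\hat w(y_i,y_j)\qquad\text{for all }x,y_0,\dots,y_A\in K. \tag{2.2}
$$
Moreover,
$$
\text{for every }t>0\text{ there is }a>0\text{ with }T_K(aN)\le e^{-t\beta_N}\text{ for all large }N. \tag{2.3}
$$

Condition (2.2) holds for $w=g(|x-y|)$ with any nonincreasing $g$, by an argument of Ugaheri [19]. Among sufficiently many points $y_i$, either one equals $x$ or two subtend an angle of at most $60^\circ$ at $x$. In both cases some pair has $|y_i-y_j|\le\max(|x-y_i|,|x-y_j|)$. Condition (2.2) survives, with a larger $A$, when $\hat w$ is multiplied by a function bounded between positive constants. For $\beta_N=N$, condition (2.3) says that $e^{\theta w}$ is integrable on $K\times K$ for some $\theta>0$.

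The *relaxed energy* is the lower semicontinuous functional
$$
\bar{\mathcal E}(\sigma)=\inf\bigl\{\liminf_j\mathcal E(\rho_j):\ \rho_j\in P(\Lambda),\ \rho_j\ll\mu_0,\ \rho_j\rightharpoonup\sigma\bigr\}. \tag{2.4}
$$
Let $L_N=N^{-1}\sum_i\delta_{x_i}$. For Borel $B\subset P(\Lambda)$, let $Z_N(B)=Z_N\,\mu^{(N)}(L_N\in B)$ and $f_N(B)=-(N\beta_N)^{-1}\ln Z_N(B)$. The free energy is $f_N=f_N(P(\Lambda))$.

Limits of $\mu^{(N)}$ are understood as weak limits of all marginals. A limit point $\mu$ has a de Finetti decomposition $\mu=\int\nu(d\rho|\mu)\,\rho^{\otimes\mathbb N}$.

**THEOREM 1:** *Suppose that each compact $K\subset\Lambda$ satisfies (B1), (B2) or (B3). Then $\bar{\mathcal E}$ has compact sublevel sets, and for open $O$ and closed $C$ in $P(\Lambda)$,*
$$
\limsup_N f_N(O)\le\inf_O\bar{\mathcal E},\qquad \liminf_N f_N(C)\ge\inf_C\bar{\mathcal E}. \tag{2.5}
$$
*In particular, $f_N\to\min\bar{\mathcal E}=\inf_{\rho\ll\mu_0}\mathcal E(\rho)<\infty$. Every subsequence of $\mu^{(N)}$ has a limit point. For each limit point $\mu$, the measure $\nu(d\rho|\mu)$ is concentrated on the minimizers of $\bar{\mathcal E}$.*

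If the minimizer is unique, (2.5) shows that $L_N$ converges to it exponentially fast in $N\beta_N$. For continuous interactions, relaxation only changes the external potential.

**PROPOSITION:** *Let $\Lambda$ be compact, and let $w$ be continuous and satisfy (2.2). There is a Borel function $v_*$, bounded below, with $v_*\le v$ $\mu_0$-a.e. and*
$$
\bar{\mathcal E}(\sigma)=\tfrac12\sigma^{\otimes2}(w)+\sigma(v_*)\qquad\text{for all }\sigma\in P(\Lambda). \tag{2.6}
$$
*If $v$ is lower semicontinuous, then $v_*=v$ $\mu_0$-a.e.*

Thus, under (B3) on a compact set, the theorem of [15] becomes true once a lower semicontinuous $v$ is corrected on a null set. One might hope that such a correction always suffices. The next theorem shows that it does not.

**THEOREM 2:** *Let $\mu_0$ be Lebesgue measure on $\Lambda=[0,1]^d$. Let $w=g(|x-y|)$ be integrable, with $g:[0,\infty)\to(-\infty,\infty]$ continuous and nonincreasing. The following are equivalent:*

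*(i) condition (2.3) holds for $K=\Lambda$;*

*(ii) the conclusions of Theorem 1 hold for every $v$ allowed by (A1) and (A2);*

*(iii) $f_N$ converges for every bounded lower semicontinuous $v$.*

*If (i) fails, there is a lower semicontinuous $v$, taking three finite values, for which neither $f_N$ nor the one-particle marginal of $\mu^{(N)}$ converges.*

Factorization, in contrast, survives at every temperature. Write $\langle\rho,\tau\rangle=(\rho\otimes\tau)(w)$. Call $w$ *strictly positive* if
$$
\langle\sigma_0,\sigma_0\rangle+\langle\sigma_1,\sigma_1\rangle>2\langle\sigma_0,\sigma_1\rangle
$$
for all distinct $\sigma_0,\sigma_1\in P(\Lambda)$ for which the left side is finite.

**THEOREM 3:** *Let $\Lambda$ be compact. Let $w$ be continuous, strictly positive, and infinite exactly on the diagonal, with $\sup_x\int w(x,y)\mu_0(dy)<\infty$. Then, for every $v$ allowed by (A1) and (A2) and every $\beta_N\to\infty$, each limit point of $\mu^{(N)}$ is a product measure $\rho^{\otimes\mathbb N}$.*

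## III. PROOFS OF THE THEOREMS

Adding constants to $w$ and $v$ affects none of the hypotheses, so we assume $W\ge0$. We use (1.2) for all finite positive measures, and put $K^{(N)}=\sum_{i<j}W(x_i,x_j)$.

Let $H(\cdot|\cdot)\ge0$ denote relative entropy. The second argument is omitted when it is a power of $\mu_0$. For a symmetric probability measure $P$ on $\Lambda^N$, let $P_k$ be its $k$-th marginal and $\mathbb E$ its expectation. If $P$ is $\mu^{(N)}$ conditioned on $L_N\in B$, direct computation gives
$$
f_N(B)=\Bigl(1-\frac1N\Bigr)\frac12P_2(W)+\frac{H(P)}{N\beta_N}. \tag{3.1}
$$

**LEMMA 1:** *Under (A1)–(A3) alone, the first inequality in (2.5) holds. For each $e>0$ there is a compact set $\mathcal K_e\supset\{\bar{\mathcal E}\le e\}$ with $f_N(\mathcal K_e^c)\ge e$ for all $N\ge2$.*

**Proof of Lemma 1:** Let $\rho\in O$ with $\rho\ll\mu_0$ and $\mathcal E(\rho)<\infty$. It suffices to show $\limsup f_N(O)\le\mathcal E(\rho)$. By truncating the density and renormalizing, we may assume $\rho\le c\mu_0$. Then
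$$
Z_N(O)\ge c^{-N}\int_{L_N\in O}e^{-\beta_NK^{(N)}/N}\,d\rho^{\otimes N}.
$$
Under $\rho^{\otimes N}$ we have $L_N\to\rho$ and $N^{-2}K^{(N)}\to\mathcal E(\rho)$ in probability, by the law of large numbers for U-statistics. The bound follows because $\beta_N\to\infty$.

Next put $m(R)=\min(R,\inf_{|x|>R,\,y}W(x,y))$, which tends to infinity. The set
$$
\mathcal K_e=\{\sigma:\ m(R)\,\sigma(|x|>R)\le4e\text{ for all }R>0\}
$$
is closed and tight. On its complement $\mathcal E\ge2e$, and hence $\bar{\mathcal E}\ge2e$. If $L_N\notin\mathcal K_e$, then $K^{(N)}\ge2eN(N-1)\ge eN^2$. ∎

**LEMMA 2:** *Let $P$ be symmetric on $\Lambda^N$, $N\ge2$, with $H(P)<\infty$. Then $H(P_1)\le H(P)/N$. Moreover, for some $k<N/2$, the conditional laws $\rho$ of $x_{k+1}$ and $\pi$ of $(x_{k+1},x_{k+2})$, given $x_1,\dots,x_k$, satisfy*
$$
\mathbb E H(\rho)\le2H(P)/N,\qquad \mathbb E H(\pi|\rho^{\otimes2})\le6H(P)/N^2 .
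$$

**Proof of Lemma 2:** Put $h_k=H(P_{k+1})-H(P_k)$, with $H(P_0)=0$. The chain rule and symmetry give, for each $k$,
$$
h_k=\mathbb EH(\rho),\qquad h_{k+1}-h_k=\mathbb EH(\pi|\rho^{\otimes2}).
$$
Thus $h_0,\dots,h_{N-1}$ are nonnegative and nondecreasing, with sum $H(P)$. Hence $h_0\le H(P)/N$, and $h_n\le2H(P)/N$ for $n=\lfloor N/2\rfloor\ge N/3$. One of the first $n$ increments is at most $h_n/n$. ∎

In the next two lemmas $\Lambda$ is compact, and $w\ge1$ is continuous and satisfies (2.2). Measures are finite and positive. We write $\|\rho\|=\langle\rho,\rho\rangle^{1/2}$, although this need not be a norm.

**LEMMA 3:** *For $s\ge0$,*
$$
(\rho\otimes\tau)(w>As)\le A\,\bigl[\rho^{\otimes2}(w>s)\;\tau^{\otimes2}(w>s)\bigr]^{1/2}. \tag{3.2}
$$

**Proof of Lemma 3:** Fix $\eta>0$. Put $p(y)=\eta+\rho(w(y,\cdot)>s)$, and define $q$ in the same way from $\tau$. We claim that for every $x$,
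$$
\int_{w(x,\cdot)>As}\frac{d\rho}{p}\le A .
$$
This is the greedy argument behind the Caro–Wei bound in graph theory. Let $R_0=\{w(x,\cdot)>As\}$. As long as $R_i\ne\emptyset$, choose $y_i\in R_i$ with $p(y_i)\le\eta+\inf_{R_i}p$, and set
$$
R_{i+1}=\{y\in R_i:w(y_i,y)\le s\}.
$$
Then $\rho(R_i\setminus R_{i+1})\le\inf_{R_i}p$, so each removed piece contributes at most $1$ to the integral. There are at most $A$ steps, since points $y_0,\dots,y_A$ would violate (2.2). This proves the claim, which holds equally for $\tau$ and $q$.

Now integrate $1=\sqrt{p(x)/q(y)}\,\sqrt{q(y)/p(x)}$ over $\{w>As\}$ against $\rho(dx)\tau(dy)$. The Cauchy–Schwarz inequality gives the bound $A[\rho(p)\tau(q)]^{1/2}$. Let $\eta\to0$. ∎

Integrating (3.2) over $s\ge\ell$ and using Cauchy–Schwarz again, we obtain
$$
(\rho\otimes\tau)\bigl((w-A\ell)_+\bigr)\le A^2\|\rho\|\,\bigl[\tau^{\otimes2}((w-\ell)_+)\bigr]^{1/2}. \tag{3.3}
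$$
In particular, $\langle\rho,\tau\rangle\le A^2\|\rho\|\|\tau\|$.

**LEMMA 4:** *If $\rho_j\rightharpoonup\sigma$ and $\sup_j\|\rho_j\|<\infty$, then the arithmetic means $\bar\rho_J$ of some subsequence satisfy $\|\bar\rho_J\|\to\|\sigma\|$.*

**Proof of Lemma 4:** Lower semicontinuity gives $\|\sigma\|<\infty$. The kernel $\min(w,A\ell)$ is bounded and continuous, and (3.3) controls the remainder uniformly in $j$. Hence $\langle\rho_j,\tau\rangle\to\langle\sigma,\tau\rangle$ whenever $\|\tau\|<\infty$.

We can therefore pass to a subsequence with $|\langle\rho_i,\rho_j\rangle-\langle\rho_i,\sigma\rangle|\le1/i$ for all $i<j$. Also $\langle\rho_i,\sigma\rangle\to\|\sigma\|^2$. So the off-diagonal part of $J^{-2}\sum_{i,j\le J}\langle\rho_i,\rho_j\rangle$ tends to $\|\sigma\|^2$, while the diagonal part is $O(1/J)$. ∎

**LEMMA 5:** *Let $\Lambda$ be compact and satisfy (B1), (B2) or (B3), with $w\ge1$ and $v\ge0$. Along a subsequence of $N$, let $P=P^{(N)}$ be symmetric probability measures on $\Lambda^N$. Suppose that $H(P)\le cN\beta_N$ and that $L_N\to\sigma$ in probability. Then*
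$$
\bar{\mathcal E}(\sigma)\le\liminf_N\tfrac12P_2(W).
$$

**Proof of Lemma 5:** We may assume $\frac12P_2(W)=\frac12P_2(w)+P_1(v)\to e<\infty$. Note that $P_1\rightharpoonup\sigma$ and $P_2\rightharpoonup\sigma^{\otimes2}$.

For a probability measure $\rho\ll\mu_0$, let $\rho^t$ be its restriction to $\{d\rho/d\mu_0\le e^{t\beta_N}\}$. Using $z\ln z\ge-1$ for the first bound, we have
$$
1-\rho^t(\Lambda)\le\frac{H(\rho)+1}{t\beta_N},\qquad
(\rho^t)^{\otimes2}(w)\le\rho^{\otimes2}(\min(w,s))+e^{2t\beta_N}T_\Lambda(s). \tag{3.4}
$$

*Case (B1).* Let $D_n(x)$ be the set of $y\in\Lambda$ that lie in the same dyadic cube of side $2^{-n}$ as $x$ and satisfy $\lfloor2^nv(y)\rfloor=\lfloor2^nv(x)\rfloor$. By martingale convergence, the $\mu_0^{\otimes2}$-average of $w$ over $D_n(x)\times D_n(y)$ tends to $w(x,y)$ almost everywhere.

Since $P\ll\mu_0^{\otimes N}$, this holds almost surely at all pairs $(x_i,x_j)$ with $i\ne j$. The absolutely continuous measures $N^{-1}\sum_i\mu_0(\,\cdot\,|D_n(x_i))$ converge to $L_N$ as $n\to\infty$. Computing their energy gives
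$$
\bar{\mathcal E}(L_N)\le\frac{K^{(N)}}{N(N-1)}+\frac{\sup w}{N}\qquad P\text{-a.s.}
$$
Take expectations, and use Fatou's lemma and the lower semicontinuity of $\bar{\mathcal E}$.

*Case (B2).* Take $k,\rho,\pi$ from Lemma 2. For continuous $\varphi$, the average of $\varphi(x_i)$ over $i>k$ tends to $\sigma(\varphi)$ in $L^2$, because $P_2\rightharpoonup\sigma^{\otimes2}$. Its conditional expectation is $\rho(\varphi)$. Hence the random measure $\rho$ tends to $\sigma$ in probability.

Sample $x_1,\dots,x_k$ from $P_k$, and then a pair $(x,y)$ from either $\pi$ or $\rho^{\otimes2}$. Let $p$ and $q$ be the two joint densities. The squared Hellinger distance is at most the relative entropy, so
$$
\int(\sqrt p-\sqrt q)^2\le6c\beta_N/N.
$$
With $\phi=\min(w(x,y),s_N)$, the triangle inequality in $L^2$ gives
$$
\Bigl(\int\phi q\Bigr)^{1/2}\le\Bigl(\int\phi p\Bigr)^{1/2}+\Bigl(\frac{6c\,s_N\beta_N}{N}\Bigr)^{1/2}.
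$$
Therefore $\mathbb E\rho^{\otimes2}(\min(w,s_N))\le P_2(w)+o(1)$.

By (B2) we can choose $t_N\to\infty$ with $e^{2t_N\beta_N}T_\Lambda(s_N)\to0$. Since $\mathbb E\rho(v)=P_1(v)$, (3.4) shows that $\mathbb E\,\mathcal E(\rho^{t_N})\le e+o(1)$ and that $\rho^{t_N}\to\sigma$ in probability. As $\mathcal E\ge0$, we can select one outcome for each $N$ so that $\rho^{t_N}\rightharpoonup\sigma$ and $\limsup\mathcal E(\rho^{t_N})\le e$. Normalizing these measures proves the claim.

*Case (B3).* Put $\rho_N=P_1$. Apply (3.2) to two independent copies of $L_N$ and take expectations:
$$
\rho_N^{\otimes2}(w>As)\le A\,\mathbb EL_N^{\otimes2}(w>s)\le A\bigl(P_2(w>s)+1/N\bigr).
$$
Integration over $0\le s\le aN/A$ gives
$$
\rho_N^{\otimes2}(\min(w,aN))\le A^2P_2(w)+Aa .
$$
Fix $t>c$, and use (2.3) to choose $a$ with $T_\Lambda(aN)\le e^{-2t\beta_N}$ for large $N$. By (3.4), $\|\rho_N^t\|$ stays bounded. By (3.4) and Lemma 2, a subsequence of $\rho_N^t$ converges to some $\sigma_t\le\sigma$ of mass $m_t\ge1-c/t$.

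Lower semicontinuity of $w$ gives $\liminf P_2(w)\ge\|\sigma\|^2$, so $\limsup\rho_N(v)\le e-\frac12\|\sigma\|^2$. Apply Lemma 4 to the measures $\rho_N^t$. Their means $\bar\rho_J$ are absolutely continuous, converge to $\sigma_t$, and satisfy
$$
\limsup_J\mathcal E(\bar\rho_J)\le\tfrac12\|\sigma_t\|^2+e-\tfrac12\|\sigma\|^2\le e .
$$
Thus $\bar{\mathcal E}(\sigma_t/m_t)\le e/m_t^2$. Let $t\to\infty$. ∎

**Proof of Theorem 1.**

We first prove a local statement. Suppose that, along a subsequence, $f_N(O_N)\le e$ for balls $O_N$ shrinking to $\sigma$. We claim that $\bar{\mathcal E}(\sigma)\le e$.

Let $P$ be $\mu^{(N)}$ conditioned on $L_N\in O_N$. By (3.1), $P_2(W)\le2e+o(1)$ and $H(P)\le eN\beta_N$. Let $K$ be the intersection of $\Lambda$ with a closed ball whose boundary is $\sigma$-null, large enough that $m=\sigma(K)>0$. On $K\times K$ write
$$
W=w'(x,y)+v'(x)+v'(y)-c,
$$
where $w'\ge1$ and $v'\ge0$ differ from $w$ and $v$ by constants. We have $W\ge0$, and $L_N(K)\to m$ uniformly on $\{L_N\in O_N\}$. Hence
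$$
P_2(w'1_{K\times K})+(2m+o(1))\,P_1(v'1_K)\le2e+cm^2+o(1).
$$

Collapse $\Lambda\setminus K$ to a single isolated point $\partial$, and set $w'(\partial,\cdot)=1$ and $v'(\partial)=0$. This preserves each of (B1)–(B3), and it does not increase relative entropy. Apply Lemma 5 to the images of $P$ and $\mu_0$, with interaction $w'$ and potential $mv'$. Pairs involving $\partial$ contribute $\frac12(1-m^2)$ to both sides in the limit.

Restricting the resulting measures to $K$, we obtain $\rho_j\ll\mu_0$ with $\rho_j\rightharpoonup\sigma|_K$ and
$$
\limsup_j\bigl[\rho_j^{\otimes2}(w')+2m\rho_j(v')\bigr]\le2e+cm^2 .
$$
Since $\rho_j(K)\to m$, this says $\limsup\mathcal E(\rho_j)\le e$. Hence $\bar{\mathcal E}(\sigma|_K/m)\le e/m^2$, and the claim follows as $K\uparrow\Lambda$.

Consequently, if $0<e<\inf_C\bar{\mathcal E}$, every $\sigma\in C$ has a neighborhood $O$ with $\liminf f_N(O)\ge e$. Finitely many of these cover $C\cap\mathcal K_e$. Together with Lemma 1, this proves (2.5) and the compactness of the sublevel sets. The minimum of $\bar{\mathcal E}$ is finite by (A2).

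The laws of $L_N$ are therefore tight, and their limit points are carried by the minimizers of $\bar{\mathcal E}$. The $n$-th marginal of $\mu^{(N)}$ differs from $\mathbb EL_N^{\otimes n}$ by $O(n^2/N)$ in total variation. So these limit points are exactly the measures $\nu(d\rho|\mu)$. ∎

**Proof of the Proposition.**

The argument uses a function space of the kind introduced by Fuglede [11]. It parallels the treatment of measurable obstacles in [1].

Assume $w\ge1$ and $v\ge0$. Let $M$ be the cone of positive measures with $\|\sigma\|<\infty$. For $\sigma\in M$ put
$$
\mathcal V(\sigma)=\inf\bigl\{\liminf\rho_j(v):\ 0\le\rho_j\ll\mu_0,\ \rho_j\rightharpoonup\sigma,\ \sup\|\rho_j\|<\infty\bigr\}.
$$
This functional is sublinear, by (3.3). By Lemma 4, the infimum is unchanged if we require $\|\rho_j\|\to\|\sigma\|$. Two facts follow. First, $\bar{\mathcal E}=\frac12\|\cdot\|^2+\mathcal V$ on $M\cap P(\Lambda)$, while $\bar{\mathcal E}=\infty$ off $M$. Second, by a diagonal argument, $\mathcal V$ is weakly lower semicontinuous on each set $\{\|\sigma\|\le R\}$.

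Let $X$ be the separable Banach space obtained by completing $C(\Lambda)$ in the seminorm $|\varphi|_X=\sup_{\|\sigma\|\le1}\sigma(|\varphi|)$. A rapidly Cauchy sequence converges $\sigma$-a.e. and in $L^1(\sigma)$ for every $\sigma\in M$. So elements of $X$ are represented by Borel functions, and $X$ is closed under maxima.

Each $\sigma\in M$ defines an element of $X^*$, whose norm lies between $A^{-2}\|\sigma\|$ and $\|\sigma\|$. For the lower bound, test against $\int\min(w(\cdot,y),\ell)\,\sigma(dy)$, use (3.3), and let $\ell\to\infty$.

Extend $\mathcal V$ by $+\infty$ to $X^*\setminus M$. Its sublevel sets are convex, and by the second fact they meet each closed ball in a weak* closed set. By the Krein–Šmulian theorem, such sets are weak* closed. The Hahn–Banach theorem now gives
$$
\mathcal V(\sigma)=\sup_{\varphi\in\Phi}\sigma(\varphi),\qquad \Phi=\{\varphi\in X:\ \tau(\varphi)\le\mathcal V(\tau)\text{ for all }\tau\in M\}.
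$$

Testing with restrictions of $\mu_0$ shows that each $\varphi\in\Phi$ satisfies $\varphi\le v$ a.e. Conversely, every such $\varphi\in X$ lies in $\Phi$, because $\rho_j(\varphi)\to\sigma(\varphi)$ along the sequences defining $\mathcal V$. Hence $\Phi$ contains $0$ and is closed under maxima.

Let $v_*$ be the supremum of a dense sequence in $\Phi$ that includes $0$. Then $v_*\le v$ a.e., and monotone convergence gives $\mathcal V(\sigma)=\sigma(v_*)$. If $v$ is lower semicontinuous, it is an increasing limit of continuous members of $\Phi$, so also $v\le v_*$ a.e. ∎

**Proof of Theorem 2.**

Theorem 1 gives (i)⇒(ii), and (ii)⇒(iii) is clear. Suppose that (i) fails, and assume $w\ge1$. Then there is $t>0$ such that, for every $a$,
$$
T_\Lambda(aN)>e^{-t\beta_N}\qquad\text{for infinitely many }N. \tag{3.5}
$$
In particular $g(0)=\infty$.

We build wells consisting of $N$ small balls, which hold $N$ particles cheaply but cannot hold many more. Such sets are familiar from homogenization [8] and from counterexamples for orthogonal polynomials [18].

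*Step 1: a null set to carry the wells.* Fix disjoint closed cubes $Q,Q'\subset\Lambda$, and a closed cube $\Gamma_1$ in the interior of $Q$. Given $\Gamma_k$, let
$$
\Gamma_{k+1}=\{x\in\Gamma_k:\ nx_1\in\mathbb Z+[0,\tfrac12]\}
$$
with $n$ large. As $n\to\infty$, the uniform probability density on $\Gamma_{k+1}$ converges weak* in $L^\infty$ to that on $\Gamma_k$, and so do the tensor squares. The function $g(|x-y|/2)$ is integrable. We can thus arrange that its mean over $\Gamma_k\times\Gamma_k$ is at most a constant $C_1$ for all $k$, and that $0<|\Gamma_k|\to0$.

*Step 2: one well.* Fix $k$ and $a$, and take a large $N$ satisfying (3.5). Choose $r$ so that the mean of $g(|z|)$ over the ball $B_r$ equals $aN$. Then $r\to0$ as $N\to\infty$, and $g(r)\le aN$. Hence
$$
e^{-t\beta_N}<T_\Lambda(aN)\le\int_{B_r}g(|z|)\,dz=aN|B_r|, \tag{3.6}
$$
and the right side tends to $0$.

Sample $2N$ independent uniform points of $\Gamma_k$. With probability at least $1/2$,
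$$
\sum_{i<j}g(|x_i-x_j|/2)\le4C_1N^2.
$$
The expected number of pairs within distance $4r$ is $O(N^2|B_r|)=o(N)$. After deleting points, we find $N$ centers more than $4r$ apart that obey the same energy bound.

Let $D_k\subset Q$ be the union of the closed balls of radius $r$ about these centers. Configurations with one particle in each ball have $\sum_{i<j}w\le4C_1N^2$. By (3.6), for large $N$ their measure is
$$
N!\,|B_r|^N\ge(N|B_r|/\mathrm e)^N\ge e^{-(t+1)N\beta_N}.
$$
Therefore, whenever $v=0$ on $D_k$,
$$
f_N\le C_0:=4C_1+t+1. \tag{3.7}
$$

On the other hand, let $\tau$ be a positive measure on a ball of radius $r$. Covering the ball by cubes of diameter less than $s\le r$ gives
$$
\tau^{\otimes2}(|x-y|<s)\ge2c_d\,(s/r)^d\,\tau(\Lambda)^2,
$$
where $c_d>0$ depends only on $d$. Integrate over the levels of $\min(g,\ell)$. This shows that $\tau^{\otimes2}(\min(w,\ell))$ is at least $2c_d\tau(\Lambda)^2$ times the mean of $\min(g,\ell)$ over $B_r$. That mean exceeds $aN/2$ for some $\ell=\ell_k$. Summing over the $N$ balls and using Cauchy–Schwarz, we get, for every positive measure $\tau$ on $\Lambda$,
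$$
\tau^{\otimes2}(\min(w,\ell_k))\ge c_d\,a\,\tau(D_k)^2. \tag{3.8}
$$

*Step 3: the potential.* Let $e'$ be half the mean of $w$ over $Q'\times Q'$, and put $h=8\max(C_0,e')$. Choose $a_k$ with
$$
\sum_k\bigl(4h/(c_da_k)\bigr)^{1/2}\le1/8 .
$$
We choose $N_1<M_1<N_2<M_2<\cdots$ inductively. Build $D_k$ by Step 2, with $a=a_k$ and $N=N_k$. Then take $M_k\ge\max_{j\le k}\ell_j/h$. By (3.6), we can take the $N_j$ so large that the radii tend to $0$ and
$$
\sum_{j>k}|D_j|\le e^{-k\beta_{M_k}}\qquad\text{for all }k.
$$

The set $D=\bigl(\bigcap_k\Gamma_k\bigr)\cup\bigcup_kD_k$ is compact. Put $v=0$ on $D$, $v=h$ on $Q'$, and $v=2h$ elsewhere. This function is lower semicontinuous. Let $\chi:\Lambda\to[0,1]$ be continuous, with $\chi=1$ on $Q$ and $\chi=0$ on $Q'$. Write $P=\mu^{(N)}$.

Along $N_k$, (3.1) and (3.7) give $f_N\le h/8$ and $P_1(\chi)\ge P_1(D)\ge7/8-o(1)$.

Along $M_k$, Lemma 1 gives $f_N\le h+e'+o(1)$. So eventually $P_2(w)\le3h$ and $H(P_1)\le2h\beta_N$. For $j\le k$, apply (3.8) to $L_N$ and take expectations:
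$$
c_da_jP_1(D_j)^2\le P_2(w)+\ell_j/N\le4h .
$$
The rest of $D$ has Lebesgue measure at most $e^{-k\beta_N}$. Its $P_1$-measure tends to $0$, by the first bound in (3.4) with $k/2$ in place of $t$. Thus $P_1(D)\le1/8+o(1)$.

Since $v\ge h(1-1_D)$, we get $f_N\ge7h/8-o(1)$. Since $v\ge h+h\chi-2h1_D$ and $P_1(v)\le9h/8+o(1)$, we get $P_1(\chi)\le3/8+o(1)$. Hence neither $f_N$ nor $P_1(\chi)$ converges. ∎

**Proof of Theorem 3.**

We show that two coexisting densities could exchange parts of their configurations and lower the total energy.

Assume $w,v\ge0$. For $x\in\Lambda^n$, with any $n\ge0$, put $\lambda(x)=N^{-1}\sum_i\delta_{x_i}$ and
$$
G(x)=\exp\Bigl(-\frac{\beta_N}{N}\Bigl[\sum_{i<j}w(x_i,x_j)+(N-1)\sum_iv(x_i)\Bigr]\Bigr).
$$
There is a constant $c$ such that, for large $N$ and all $n$,
$$
\int G\,d\mu_0^{\otimes n}\le e^{c\beta_N|N-n|}Z_N. \tag{3.9}
$$
For $n\ge N$, discard the extra particles. For $n<N$, restrict the last $N-n$ particles in $Z_N$ to a fixed set of positive measure on which $v$ is bounded. Then use Jensen's inequality and the bound on $\int w(x,y)\mu_0(dy)$.

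Suppose that $\mu^{(N)}\to\mu$ along a subsequence, and that $\nu=\nu(\cdot|\mu)$ is not a point mass. By Lemma 1 and (3.1), $\int\langle\rho,\rho\rangle\,d\nu<\infty$. So the support of $\nu$ contains distinct $\sigma_0,\sigma_1$ with $\langle\sigma_i,\sigma_i\rangle<\infty$. They have no atoms, and $w$ is integrable for $(\sigma_0+\sigma_1)^{\otimes2}$.

Put $\Delta=\sigma_0-\sigma_1$. For disjoint sets $S,T$ write
$$
m_{ij}=\sigma_i(S)+\sigma_j(T),\qquad I_{ij}=\langle\sigma_i|_S,\sigma_j|_T\rangle.
$$
Partition $\Lambda$ into finitely many small cells, and assign each to $S$ or $T$ by a fair coin. As the mesh tends to $0$, the mean of $\langle\Delta|_S,\Delta|_T\rangle$ tends to $\frac14\langle\Delta,\Delta\rangle>0$, and the mean of $\Delta(S)^2$ tends to $0$. Here $|1-m_{01}|=|1-m_{10}|=|\Delta(S)|$. Hence some choice satisfies
$$
\gamma:=I_{00}+I_{11}-I_{01}-I_{10}-c\,|1-m_{01}|-c\,|1-m_{10}|>0 .
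$$

This inequality survives changes of $S$ and $T$ by sets of small $(\sigma_0+\sigma_1)$-measure. Replace them by compact subsets, and then by small closed neighborhoods of these with null boundaries. Now $S$ and $T$ are disjoint and compact, so $w$ is bounded and continuous on $S\times T$.

Fix $\eta>0$. Choose neighborhoods $\mathcal S_i$ of $\sigma_i|_S$ and $\mathcal T_j$ of $\sigma_j|_T$, among positive measures on $S$ and on $T$. Take them so small that on $\mathcal S_i\times\mathcal T_j$ the total mass is within $\eta$ of $m_{ij}$ and the mutual energy is within $\eta$ of $I_{ij}$. Put
$$
a_i=\max_{n\le N}\int_{x\in S^n,\ \lambda(x)\in\mathcal S_i}G\,d\mu_0^{\otimes n},
$$
and define $b_j$ in the same way from $T$ and $\mathcal T_j$.

Let $O_i$ be a neighborhood of $\sigma_i$ whose members restrict into $\mathcal S_i$ and $\mathcal T_i$. Sort the particles into $S$, $T$ and the remainder, and drop all energy terms involving the remainder. This gives
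$$
Z_N(O_i)\le3^Na_ib_i\,e^{-N\beta_N(I_{ii}-\eta)}.
$$
For $i\ne j$, join a configuration counted by $a_i$ to one counted by $b_j$. By (3.9),
$$
a_ib_j\,e^{-N\beta_N(I_{ij}+\eta)}\le Z_N\,e^{cN\beta_N(|1-m_{ij}|+\eta)}.
$$
Combining these four inequalities yields
$$
Z_N(O_0)\,Z_N(O_1)/Z_N^2\le9^N\exp\bigl(-N\beta_N[\gamma-(4+2c)\eta]\bigr).
$$
For small $\eta$ the right side tends to $0$. The left side has lower limit at least $\nu(O_0)\nu(O_1)>0$, a contradiction. ∎

## IV. APPLICATIONS

Conditions (A1)–(A3) remain in force. Apart from them, $v$ is an arbitrary Borel function.

**IVa.** *Pair interactions without regularity*

If $w$ is locally in $L^p(\mu_0^{\otimes2})$ with $1<p<\infty$, then $T_K(s)=O(s^{1-p})$. So (B2) holds with $s_N=\sqrt N$ whenever $\beta_N=o(\ln N)$. No semicontinuity, positivity or geometric structure is needed. For any other sequence $\beta_N$, Theorem 2 gives a counterexample in this class, with $w=|x-y|^{-\alpha}$ and $0<\alpha<d/p$.

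If $e^{\theta w}$ is locally integrable for some $\theta>0$, the same $s_N$ covers $\beta_N=o(\sqrt N)$. We have not determined the exact threshold for this smaller class when continuity and (2.2) are not assumed.

**IVb.** *The random matrix temperature*

For $\beta_N=N$ and $w=g(|x-y|)$ as in Theorem 2, condition (2.3) is equivalent to $g(r)=O(\ln(1/r))$ as $r\to0$. So in the scaling of [15], the relaxed variational principle holds for all potentials exactly when the singularity is at most logarithmic. Conversely, for $w=-b\ln|x-y|$ the tail is of order $e^{-ds/b}$, so (2.3) is equivalent to $\beta_N=O(N)$. Random matrices thus lie at the threshold in both respects.

Condition (B3) persists when an arbitrary finite continuous symmetric kernel is added to the logarithm. It also allows any $\mu_0$ with $\mu_0(B_r(x))\le Cr^\kappa$ locally, for some $\kappa>0$, which includes spheres and many fractals.

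The real quaternion interaction $w=-2\ln|x-y|-2\ln|x-\bar y|$ is covered as well. On compact sets, its $\hat w$ is comparable to that of the logarithmic kernel after folding the plane along the real axis, so (2.2) holds.

**IVc.** *Coulomb and Riesz gases*

Let $w=|x-y|^{-\alpha}$ with $0<\alpha<d$, and let $\mu_0$ be Lebesgue measure on the unit cube. This includes the Coulomb gas for $d\ge3$. The kernel is strictly positive, and $T_\Lambda(s)$ is of order $s^{1-d/\alpha}$. There are two cases.

If $\beta_N=o(\ln N)$, then for every $v$ the functional (2.6) has a unique minimizer $\rho_0$, and $\mu^{(N)}\to\rho_0^{\otimes\mathbb N}$.

For every other sequence, in particular for $\beta_N=N$, there is a potential satisfying all the hypotheses of [15] for which the density has no limit. Even then, Theorem 3 shows that every subsequence has a further subsequence along which $L_N$ converges in probability to a deterministic measure.
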